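\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tate}{Tate}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nns}{N_{\mathrm{ns}}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
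\newcommand{\uC}{\mathcal{H}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Prho}{\proj\bar{\rho}}

\title[Serre's Uniformity Problem for $\Q$-Curves]{Serre's Uniformity Problem for $\Q$-Curves with Cyclic Isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a $\Q$-curve without complex multiplication over $K=\Q(j(E))$. Suppose that $E$ has a cyclic isogeny of degree $M$ which is rational up to Atkin--Lehner involutions and is not accounted for by Galois conjugation. Let $p\nmid M$ be a prime. We show that the mod $p$ Galois image of $E$ contains $\SL_2(\F_p)$ if $p>37$ and $j(E)$ is not an algebraic integer, and in all cases if $p>10^{18}$. Neither bound depends on $K$, on its degree, or on $M$.
\end{abstract}
\maketitle

\section{Introduction}

Serre \cite{ser1} showed that the representation $\bar{\rho}_{E,p}:G_K\rightarrow\GL_2(\F_p)$ of a non-CM elliptic curve $E$ over a number field $K$ is surjective for large $p$, and asked for a threshold independent of $E$. Over $\Q$, and for $p>37$, the work of Serre \cite{ser2}, Mazur \cite{maz1}, Bilu, Parent and Rebolledo \cite{bilu,rebbil} and Furio and Lombardo \cite{fl} leaves the full normaliser of a non-split Cartan subgroup as the only possible proper image. Lemos \cite{lem1}, building on Darmon and Merel \cite{dar}, excluded this image for curves with a non-trivial cyclic isogeny over $\Q$. For these curves, $\bar{\rho}_{E,p}$ is therefore surjective for all $p>37$.

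In this paper we free Lemos's theorem from the ground field $\Q$. Recall that a \emph{$\Q$-curve} is an elliptic curve over $\bar{\Q}$ which is isogenous to all its Galois conjugates. Let $C\subset E$ be a cyclic subgroup of order $M$. The Atkin--Lehner involutions of $X_0(M)$ are
\begin{equation*}
w_m(E,C)=\bigl(E/C[m],\,(E[m]+C)/C[m]\bigr),\qquad m\mid M,\quad \gcd(m,M/m)=1.
\end{equation*}
We call $C$ \emph{admissible} if each Galois conjugate of $(E,C)$ is isomorphic to some $w_m(E,C)$. A curve with an admissible subgroup is a $\Q$-curve. Conversely, Elkies \cite{elk} showed that every non-CM $\Q$-curve is isogenous to a curve with an admissible subgroup.

\begin{thm}\label{main}
Let $E$ be a non-CM elliptic curve over the number field $K=\Q(j(E))$, and let $C\subset E$ be an admissible subgroup of order $M$. Suppose that at least one of the curves $E/C[k]$, $k\mid M$, is not $\bar{\Q}$-isomorphic to a Galois conjugate of $E$. Let $p\nmid M$ be a prime. Then $\bar{\rho}_{E,p}(G_K)\supseteq\SL_2(\F_p)$ in each of the following cases:
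\begin{enumerate}
\item[(i)] $p>37$ and $j(E)$ is not an algebraic integer;
\item[(ii)] $p>10^{18}$.
\end{enumerate}
\end{thm}

The field $K$ is a compositum of quadratic fields, so $\bar{\rho}_{E,p}$ is then surjective unless $K$ contains the quadratic subfield of $\Q(\zeta_p)$. Write $\nu(M)$ for the number of primes dividing $M$. The hypothesis on the curves $E/C[k]$ holds unless $M$ is squarefree and $[K:\Q]=2^{\nu(M)}$. For $K=\Q$, it says that $C\neq0$, which is Lemos's hypothesis. The theorem also covers, for instance, the curves over quadratic and biquadratic fields parametrised by the rational curves $X_0(6)/w_6$ and $X_0(30)/\langle w_2,w_{15}\rangle$.

Few curves escape part (i).

\begin{thm}\label{few}
Consider the pairs $(E,C)$ satisfying the hypotheses of Theorem \ref{main} for which $j(E)$ is an algebraic integer.
\begin{enumerate}
\item[(i)] For each $M$, they have only finitely many $j$-invariants.
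\item[(ii)] Those for which $M$ is squarefree, and either $K$ is not totally real or $[K:\Q]\leq2^{\nu(M)-2}$, have only finitely many $j$-invariants in total, as $M$ and $K$ vary.
\end{enumerate}
\end{thm}

Let $E$ be non-CM, with an admissible subgroup of order prime to $p$. For $\sigma\in G_{\Q}$, choose an isogeny $\mu_\sigma:E\rightarrow{}^\sigma E$ of degree prime to $p$. The action of $\mu_\sigma^{-1}\circ\sigma$ on $E[p]$ defines a homomorphism
\begin{equation*}
\Prho_{E,p}:G_{\Q}\rightarrow\PGL_2(\F_p),
\end{equation*}
which is unchanged by isogenies of degree prime to $p$.

These representations have mostly been studied for \emph{quadratic $\Q$-curves of degree $N$}, that is, curves over a quadratic field $K$ with a cyclic isogeny of degree $N>1$ to their conjugate. For imaginary $K$, Ellenberg \cite{ell} and Le Fourn \cite{lef} obtained results with bounds depending on $K$. The result closest to ours is in a second paper of Lemos \cite{lem2}. It gives surjectivity of $\Prho_{E,p}$ for $p$ larger than a constant $C_{K,N}$, when $N$ is squarefree and the image of some $\Prho_{E,r}$, $r\nmid N$, lies in a Borel subgroup. It gives the same for the normaliser of a split Cartan subgroup, provided that $N\notin\{2,3,5,7,13\}$. We remove the dependence on $K$ and $N$, as well as this proviso. For composite $N$, no auxiliary prime is needed.

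\begin{cor}\label{quad}
Let $E$ be a non-CM quadratic $\Q$-curve of degree $N$, over a real or imaginary field, and let $p\nmid N$ be a prime. Suppose that $N$ is composite, or that for some prime $r\nmid Np$ the image of $\Prho_{E,r}$ lies in a Borel subgroup or in the normaliser of a split Cartan subgroup. Then the image of $\Prho_{E,p}$ contains $\PSL_2(\F_p)$ if $p>10^{18}$, and also if $p>37$ and $j(E)$ is not an algebraic integer.
\end{cor}

Turcas \cite{tur} has recently deduced uniformity over number fields of bounded degree from the Bombieri--Lang conjecture. He also reports an announcement by Alp\"oge, without proofs, of the unconditional bound $2^{2^{2^{20}}}[K:\Q]^4$. We use neither statement, and neither gives Theorem \ref{main}, since both bounds depend on $[K:\Q]$.

Two things are not proved here. For integral $j(E)$, we do not settle the range $37<p\leq10^{18}$. We also do not treat squarefree $M$ with $[K:\Q]=2^{\nu(M)}$, a case which contains Serre's question over $\Q$.

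The plan of the proof is that of Bilu and Parent \cite{bilu}, also followed in \cite{lef}: one proves that $j(E)$ is integral, bounds its height from above by Runge's method, and bounds it from below by transcendence theory. The first step is the following theorem.

\begin{thm}\label{int}
Let $(E,C)$ be as in Theorem \ref{main}, and let $p>37$ be a prime not dividing $M$. If the image of $\Prho_{E,p}$ lies in a Borel subgroup or in the normaliser of a Cartan subgroup, then $j(E)$ is an algebraic integer.
\end{thm}

We prove it in Section \ref{sec3} by Mazur's method. In the non-split case we use, like Darmon and Merel, forms of level $rp^2$ and analytic rank $0$. The new point is that such a form exists for each representation of $\PGL_2(\F_p)$ that can play a role.

The other two steps occupy Section \ref{sec2}. There the difficulty is that neither $M$ nor $[K:\Q]$ is bounded. We show that at most two cusps contribute substantially to the height. We also apply the period theorem of Gaudron and R\'emond at all the complex embeddings at once. The two estimates then have the same dependence on $M$ and $K$, which cancels.

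\begin{notat}
We identify the Atkin--Lehner group $W_M$ with the set of divisors $m$ of $M$ prime to $M/m$. It acts freely on non-CM points. An admissible subgroup therefore defines a homomorphism $w:G_{\Q}\rightarrow W_M$ by ${}^\sigma(E,C)\cong w_{w(\sigma)}(E,C)$, and its kernel is $G_K$. We let $W$ be its image, and put
\begin{equation*}
d=|W|=[K:\Q],\qquad s=\sum_{m\in W}\frac1m .
\end{equation*}
For $k\mid M$, we write $E_k=E/C[k]$. The curves $E_k$ and $E_{k'}$ are linked by a cyclic isogeny of degree $\dist(k,k')=kk'/\gcd(k,k')^2$. An element $m\in W_M$ acts on the divisors of $M$ by replacing the factor $\gcd(k,m)$ of $k$ with $m/\gcd(k,m)$. For this action, ${}^\sigma E_k\cong E_{w(\sigma)\cdot k}$. The stable Faltings height, in Faltings's normalisation, is denoted by $h_F$.
\end{notat}

\section{Proof of Theorem \ref{main}}\label{sec2}

We first simplify $M$.

\begin{lem}\label{shape}
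Let $(E,C)$ be as in Theorem \ref{main}. After replacing $E$ by some $E_k$, and $M$ by one of its divisors, we can choose the admissible subgroup so that one of the following holds:
\begin{enumerate}
\item[(I)] $M$ is squarefree and $W\neq W_M$;
\item[(II)] $M=r^eN$, where $r$ is prime, $N$ is squarefree and prime to $r$, and either $e=3$, or $e=2$ and $r$ is odd.
\end{enumerate}
\end{lem}
\begin{proof}
If $M$ is squarefree, we are in case (I). Whenever $M=a^2M'$, the map
\begin{equation}\label{trim}
X_0(M)\rightarrow X_0(M'),\qquad (E,C)\mapsto(E_a,C[aM']/C[a]),
\end{equation}
is defined over $\Q$ and is compatible with the Atkin--Lehner involutions. So it preserves admissibility. If $r^2\mid M$, we may thus assume that $M=r^eN$ with $e\in\{2,3\}$.

If $r^e=4$, the curve $E_2$ has exactly one subgroup of order $2$ other than $C[4]/C[2]$ and $E[2]/C[2]$. Its sum with the image of $C[N]$ is an admissible subgroup of order $2N$ for which $W\subseteq W_N$. This is case (I).
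\end{proof}

The exceptional subgroups are excluded by Serre's local argument.

\begin{lem}\label{exc}
If $p>37$, the image of $\Prho_{E,p}$ has an element of order greater than $5$.
\end{lem}
\begin{proof}
Consider an inertia group of $K$ above $p$. The ramification index of $K$ at $p$ is at most $2$. Suppose first that the reduction is potentially multiplicative or potentially ordinary. Then inertia acts triangularly, and the ratio of the diagonal characters is the cyclotomic character times a character of order at most $3$. This ratio has order at least $(p-1)/6>5$.

Otherwise, a quadratic twist of $E$ has good supersingular reduction over a field of absolute ramification index $e_0\leq8$. We apply \cite[\S1.10]{ser1}. If the Newton polygon of multiplication by $p$ on the formal group has one slope, inertia acts through the $e_0$-th power of a fundamental character of level $2$. Its projective image is then cyclic of order at least $(p+1)/8>5$. If there are two slopes, some $p$-torsion points have valuation $e_1/(p^2-p)$ with $0<e_1<e_0$, where a uniformiser has valuation $1$. The image then has an element of order $p$.
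\end{proof}

From now until the end of the proof of Proposition \ref{lower}, we assume that $j(E)$ is an algebraic integer and that (I) or (II) holds. Fix an embedding $\bar{\Q}\subset\C$, and write $E_k=\C/\Lambda_k$ with $\Lambda_k/\Lambda_1=C[k]$. Let $y_k$ be the imaginary part of the point $\tau_k$ of the standard fundamental domain which represents $E_k$. Put
\begin{equation*}
\bar{y}=\frac1d\sum_{m\in W}y_m.
\end{equation*}

Let $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$ and $\phi_k=-\log(|\Delta(\tau_k)|y_k^6)$. Each $E_k$ has potentially good reduction everywhere, and $|q|\leq e^{-\pi\sqrt3}$ on the fundamental domain. Hence
\begin{equation}\label{falt}
h_F(E_k)=\frac1{12d}\sum_{m\in W}\phi_{m\cdot k}-\log2\pi,\qquad |\phi_k-2\pi y_k+6\log y_k|\leq0.11.
\end{equation}
In particular, $h_F(E)\leq\pi\bar{y}/6$. Recall also that an isogeny of degree $n$ changes $h_F$ by at most $\frac12\log n$.

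We shall need the elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
\log M\leq1.11M^{1/3},\qquad 2^{\nu(M)}\leq\min(2M^{1/2},38M^{1/6}),\\
\prod_{\ell\mid M}\frac2{1-1/\ell}\leq300M^{1/6}.
\end{gathered}
\end{equation}
For the constants $38$ and $300$, the worst cases are the products of the primes up to $61$ and up to $67$, respectively.

Finally, the Fourier coefficients of the function $m\mapsto1/m$ on $W_M$ are products of factors $1\pm\ell^{-a}$, so they are positive. Consequently:
\begin{equation}\label{coset}
\text{the sum of $1/m$ over a coset of a subgroup $W'\subseteq W_M$ is at most }\sum_{m\in W'}\frac1m.
\end{equation}

\begin{prop}\label{upper}
We have $y_k\leq1270\sqrt M$ for all $k\mid M$, and $d\bar{y}\leq1310\,s\sqrt M$.
\end{prop}
\begin{proof}
We start with the relation which plays the part of Runge's modular unit. Define a weight $\varepsilon$ on the divisors of $M$ as follows. In case (I), it is a non-trivial character of $W_M/W$. In case (II), it depends only on the exponent of $r$, and its values are $(\frac12,-1,\frac12)$ if $e=2$ and $(1,-1,-1,1)$ if $e=3$. In both cases, $\varepsilon$ is $W$-invariant, $|\varepsilon|\leq1$ and $\sum_k\varepsilon(k)=0$. By \eqref{falt},
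\begin{equation*}
\sum_k\varepsilon(k)\phi_k=12\sum_k\varepsilon(k)h_F(E_k).
\end{equation*}
The numbers $h_F(E_k)$ lie in an interval of length $\frac12\log M$, and the numbers $\log y_k$ lie in one of length $\log M$. If $D$ is the number of divisors of $M$, it follows that
\begin{equation}\label{runge}
\Bigl|\sum_k\varepsilon(k)y_k\Bigr|\leq\frac D{2\pi}(3\log M+3\log M+0.11)\leq D\log M.
\end{equation}

Next we locate the large values of $y_k$. For a $\Q$-line $\cc\subset\Lambda_1\otimes\Q$, put $y_k(\cc)=\covol(\Lambda_k)/|u|^2$, where $u$ generates $\Lambda_k\cap\cc$. Then $y_k=\max_{\cc}y_k(\cc)$, and
\begin{equation}\label{two}
y_k(\cc)\,y_k(\cc')\leq1\qquad\text{for }\cc\neq\cc'.
\end{equation}
Let $b=[\Lambda_M\cap\cc:\Lambda_1\cap\cc]$ and $Y=y_b(\cc)$. As $C$ is cyclic, $[\Lambda_k\cap\cc:\Lambda_1\cap\cc]=\gcd(k,b)$. Therefore
\begin{equation*}
y_k(\cc)=Y/\dist(k,b).
\end{equation*}

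Number the lines $\cc_1,\cc_2,\ldots$ so that their invariants $(b_i,Y_i)$ satisfy $Y_1\geq Y_2\geq\cdots$. Taking $k=b_i$ in \eqref{two} gives $Y_iY_j\leq\dist(b_i,b_j)\leq M$ for $i\neq j$. Moreover, the product of the three distances between three divisors of $M$ divides $M^2$, as one sees prime by prime. Thus
\begin{equation*}
Y_2\leq M^{1/2},\qquad Y_3\leq M^{1/3}.
\end{equation*}
Together with \eqref{two}, this shows that
\begin{equation}\label{approx}
|y_k-y_k(\cc_1)-y_k(\cc_2)|\leq M^{1/3}\qquad\text{for all }k.
\end{equation}
Put $c(b)=\sum_k\varepsilon(k)/\dist(k,b)$. From \eqref{runge} and \eqref{approx} we get
\begin{equation}\label{key}
|c(b_1)Y_1+c(b_2)Y_2|\leq2.11\,DM^{1/3}.
\end{equation}

In case (I), $c(b)=\varepsilon(b)\prod_{\ell\mid M}(1+\varepsilon(\ell)/\ell)$. In case (II), $|c(b)|$ is the product of $\prod_{\ell\mid N}(1+1/\ell)$ and one of the numbers
\begin{align*}
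\tfrac12(1-r^{-1})^2,\quad 1-r^{-1}&\qquad(e=2),\\
(1-r^{-1})(1-r^{-2}),\quad 1-r^{-2}&\qquad(e=3).
\end{align*}
In this case $|c(b)|\geq2/9$ and $e+1\leq3r^{e/6}$. Using \eqref{elem}, we find in both cases that $|c(b_2)|\leq3|c(b_1)|$ and $D/|c(b_1)|\leq600M^{1/6}$. Now \eqref{key} gives
\begin{equation*}
Y_1\leq3Y_2+1266\sqrt M\leq1270\sqrt M,
\end{equation*}
which proves the first assertion.

For the second, we claim that $\sum_{m\in W}1/\dist(m,b)\leq s$ for every $b\mid M$. If $b\in W_M$, this is \eqref{coset}. Otherwise we are in case (II). Let $b',b''\in W_M$ be obtained from $b$ by replacing its $r$-part with $1$ and with $r^e$. Then $1/\dist(m,b)$ is at most the mean of $1/\dist(m,b')$ and $1/\dist(m,b'')$, and the claim follows. Summing \eqref{approx} over $W$, we obtain
\begin{equation*}
d\bar{y}\leq(Y_1+Y_2)s+dM^{1/3}\leq1271s\sqrt M+38\sqrt M.\qedhere
\end{equation*}
\end{proof}

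We turn to the lower bound. For a polarised complex abelian variety $(A,L)$, let $\|\cdot\|_L$ be the norm on the tangent space given by the Riemann form. The \emph{essential minimum} $\delta(A,L)$ is the supremum, over the abelian subvarieties $B\neq A$, of the least norm of a period of $A$ which is not tangent to $B$.

\begin{thm}[{Gaudron--R\'emond \cite[Th\'eor\`eme 1.2]{gr}}]\label{GR}
If $(A,L)$ is a polarised abelian variety of dimension $g$ over a number field $F$, then
\begin{equation*}
\frac{(\deg_LA)^{1/g}}{[F:\Q]}\sum_{\sigma:F\hookrightarrow\C}\delta(A_\sigma,L_\sigma)^{-2}\leq50g^{2g+6}\max(1,h_F(A),\log\deg_LA).
\end{equation*}
\end{thm}

In the Cartan case below, we use the quotient of $E^2$ by a graph, a device due to Masser and W\"ustholz \cite{mw}.

\begin{prop}\label{lower}
The inequality
\begin{equation*}
\frac sd\sqrt n\leq1.8\cdot10^5\Bigl(\frac\pi3\bar{y}+6\log n+16\Bigr)
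\end{equation*}
holds for $n=M$. For an odd prime $p\nmid M$, it holds for $n=Mp$ if the image of $\Prho_{E,p}$ lies in a Borel subgroup, and for $n=Mp^2$ if this image lies in the normaliser of a Cartan subgroup.
\end{prop}
\begin{proof}
We construct a subgroup $\Gamma\subset E^2$ of order $n$, a period $(u,v)$ of $A=E^2/\Gamma$, and a subgroup $G'\subseteq G_{\Q}$ of index at most $2$.

In the first two cases, let $C'$ be $C$, or the sum of $C$ and the stable line in $E[p]$. Put $\Gamma=0\times C'$ and $G'=G_{\Q}$. Choose a basis $e_1,e_2$ of $\Lambda_1$ with $C'=\langle e_2/n\rangle$, and put $(u,v)=(e_1,e_2/n)$.

In the third case, let $G'$ be the inverse image of the Cartan subgroup, and let $R\subset\End(E[p])$ be the algebra spanned by that subgroup. Choose a basis with $C=\langle e_2/M\rangle$. At most two lines of $E[p]$ are $R$-stable. After adding a multiple of $e_2$ to $e_1$, we may therefore assume that $e_1/p$ generates $E[p]$ over $R$. Choose $\gamma\in R$ taking $e_1/p$ to the $p$-primary component of $e_2/(Mp)$. Let $\Gamma$ be the sum of $0\times C$ and the graph of $\gamma$, and put $(u,v)=(e_1/p,e_2/(Mp))$.

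In every case, the lattice $\Z u+\Z v$ has covolume $\covol(\Lambda_1)/n$. Let $u_0,v_0$ be a reduced basis of it, with $|u_0|\leq|v_0|$, and write $(u,v)^t=g(u_0,v_0)^t$ with $g\in\GL_2(\Z)$. Put $a=\lceil|v_0/u_0|^2\rceil$ and
\begin{equation*}
B=n^2\,(g^{-1})^t\begin{pmatrix}a&0\\0&1\end{pmatrix}g^{-1}.
\end{equation*}
Since $n$ kills $\Gamma$, the Hermitian form $\bar{z}^tBz/\covol(\Lambda_1)$ defines a polarisation $L$ of $A$. Its degree is $\deg_LA=2\det(B)/n=2n^3a$. We have
\begin{equation*}
a|u_0|^2+|v_0|^2\leq\frac3{\sqrt2}\sqrt a\,|u_0v_0|,\qquad|u_0v_0|\leq\frac2{\sqrt3}\cdot\frac{\covol(\Lambda_1)}n.
\end{equation*}
Hence $\|(u,v)\|_L^2\leq n\sqrt{6a}$, that is,
\begin{equation}\label{ratio}
(\deg_LA)^{1/2}\,\|(u,v)\|_L^{-2}\geq\sqrt{n/3}.
\end{equation}
As $E$ has no CM and $v/u\notin\R$, the period $(u,v)$ is not tangent to any proper abelian subvariety of $A$.

Let $\sigma\in G'$, and let $\mu:E\rightarrow{}^\sigma E$ be an isogeny with kernel $C[w(\sigma)]$. By admissibility, $\mu(C)\subseteq{}^\sigma C$. In the second case, $\mu^{-1}\sigma$ preserves the chosen line in $E[p]$, and in the third it commutes with $\gamma$. So $\mu\times\mu$ maps $\Gamma$ into ${}^\sigma\Gamma$ and induces an isogeny $A\rightarrow{}^\sigma A$. The pull-backs of $L$ to $E^2$ and of ${}^\sigma L$ to $({}^\sigma E)^2$ are given by the same matrix $B$. This isogeny therefore multiplies squared norms by $\deg\mu=w(\sigma)$, and
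\begin{equation*}
\delta({}^\sigma A,{}^\sigma L)^2\leq w(\sigma)\|(u,v)\|_L^2.
\end{equation*}
For the Haar probability measure on $G_{\Q}$, we have $\int_{G'}w(\sigma)^{-1}d\sigma\geq s/(2d)$. This is clear if $w(G')=W$, and follows from \eqref{coset} if $w(G')$ has index $2$ in $W$. By \eqref{ratio} and Theorem \ref{GR},
\begin{equation*}
\frac s{2d}\sqrt{n/3}\leq51200\max(1,h_F(A),\log\deg_LA).
\end{equation*}

It remains to bound the maximum. We have $h_F(A)\leq\pi\bar{y}/3+\frac12\log n$. The curve $\C/(\Z u+\Z v)$ is linked to $E$ by an isogeny of degree at most $n$, so $|v_0/u_0|^2\leq\frac43(ny_1)^2$. By Proposition \ref{upper}, $\deg_LA\leq\frac{16}3\,1270^2n^6\leq e^{16}n^6$. As $2\sqrt3\cdot51200<1.8\cdot10^5$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that the image of $\Prho_{E,p}$ contains $\PSL_2(\F_p)$. Indeed, this group is perfect and $K/\Q$ is abelian, so the image of $G_K$ then contains it too. A subgroup of $\GL_2(\F_p)$ with such a projective image contains $\SL_2(\F_p)$.

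Suppose that $p>37$ and that the image does not contain $\PSL_2(\F_p)$. By Lemma \ref{exc} and the classification in \cite[\S2]{ser1}, it lies in a Borel subgroup or in the normaliser of a Cartan subgroup. Theorem \ref{int} shows that $j(E)$ is an algebraic integer. This proves (i).

For (ii), apply Lemma \ref{shape}. Put $x=\sqrt p$ in the Borel case and $x=p$ in the Cartan case, so that Proposition \ref{lower} holds with $n=Mx^2$. Combining it with Proposition \ref{upper}, \eqref{elem} and $s\geq1$, we find
\begin{align*}
x&\leq1.8\cdot10^5\Bigl(1372+\frac d{\sqrt M}(6\log M+12\log x+16)\Bigr)\\
&\leq1.8\cdot10^5(1658+24\log x).
\end{align*}
Hence $x<10^9$, and $p<10^{18}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
For (i), we may apply Lemma \ref{shape}, which changes $E$ by an isogeny of degree at most $M$. Proposition \ref{upper} then bounds all the conjugates of the algebraic integer $j(E)$, whose degree is at most $2^{\nu(M)}$.

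For (ii), it suffices to bound $M$. We claim that, in the proof of Proposition \ref{upper}, we can arrange that $\varepsilon(b_1)=\varepsilon(b_2)$. If $|W_M/W|\geq4$, some non-trivial character of $W_M/W$ has this property. If $K$ is not totally real, complex conjugation has an image $m\neq1$ in $W$. It induces an antilinear similarity of $\C$ which takes each $\Lambda_k$ to a rational multiple of $\Lambda_{m\cdot k}$. The image of $\cc_1$ under this map has invariants $(m\cdot b_1,Y_1)$. It differs from $\cc_1$ because $m\cdot b_1\neq b_1$, so we may take it as $\cc_2$. This proves the claim.

Now $c(b_1)=c(b_2)$, and \eqref{key} gives $\bar{y}\leq Y_1\leq2.11\cdot4^{\nu(M)}M^{1/3}$. Proposition \ref{lower} with $n=M$ yields $\sqrt M\ll8^{\nu(M)}M^{1/3}$, with an absolute constant. This bounds $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quad}]
The kernel $C$ of the isogeny to the conjugate is admissible. If $N$ is composite, it has more than two divisors, and Theorem \ref{main} applies. If $\Prho_{E,r}$ fixes a line $L$, we use the admissible subgroup $C+L$ of order $rN$. If it preserves a pair of lines $L,L'$, we use the kernel of the cyclic isogeny $E/L\rightarrow E\rightarrow E/(C+L')$, which is admissible of order $r^2N$.
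\end{proof}

\section{Proof of Theorem \ref{int}}\label{sec3}

Suppose that $j(E)$ is not integral. Fix a prime $\ell$ and an embedding $\bar{\Q}\subset\bar{\Q}_\ell$ for which $v(j(E))<0$, where $v(\ell)=1$. Over $\bar{\Q}_\ell$, every curve isogenous to $E$ is a Tate curve $\Tate(q)=\mathbb{G}_m/q^{\Z}$. We shall express Mazur's formal immersion argument \cite{maz1} in terms of $\ell$-adic logarithms, so that primes of bad reduction need no separate treatment.

Let $f=\sum a_nq^n$ be a newform of weight $2$, trivial character and level dividing $R$, with $L(f,1)\neq0$. Let $\omega_f=f\,dq/q$ be the corresponding differential on $X_0(R)$. For $x\in X_0(R)(\bar{\Q}_\ell)$, let $I_f(x)$ be the $\ell$-adic logarithm of $[x-\infty]\in J_0(R)$, paired with $\omega_f$. By the Manin--Drinfeld theorem, $I_f$ vanishes at the cusps.

\begin{lem}\label{log}
\begin{enumerate}
\item[(a)] If $\sum n_x(x)$ is a divisor on $X_0(R)$ defined over $\Q$, then $\sum n_xI_f(x)=0$.
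\item[(b)] Let $t\mapsto x(t)$ be an analytic map from the open unit disc to $X_0(R)$ such that $x(0)$ is a cusp. If $x^*\omega_f=\sum_{n\geq1}b_nt^n\,dt/t$, then $I_f(x(t))=\sum b_nt^n/n$.
\item[(c)] If the $b_n$ are integral and $v(t)>1/(\ell-1)$, then $v(\sum b_nt^n/n)\geq v(t)$. Equality holds if $b_1$ is a unit.
\end{enumerate}
\end{lem}
\begin{proof}
The differential $\omega_f$ comes from the abelian variety $A_f$, and $A_f(\Q)$ is finite by Kolyvagin and Logachev \cite{kl}. This gives (a). Part (b) is the fact that abelian integrals on open discs are computed by termwise integration; see \cite[\S3]{krz}. Part (c) follows from $v(n)\leq(n-1)/(\ell-1)$.
\end{proof}

We first treat the Borel and split Cartan cases, following Mazur \cite{maz1} and Momose \cite{mom}. Fix a primitive $p$-th root of unity $\zeta$.

\begin{prop}\label{split}
The image of $\Prho_{E,p}$ lies neither in a Borel subgroup nor in the normaliser of a split Cartan subgroup. If it lies in the normaliser of a non-split Cartan subgroup, then $\ell\geq2p-1$.
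\end{prop}
\begin{proof}
Only the admissibility of $C$ is used here. By \eqref{trim}, we may assume for this proof that $M$ is squarefree, possibly equal to $1$. After an Atkin--Lehner involution, $(E,C)=(\Tate(q),\mu_M)$. The conjugates of $E$ are then the curves $\Tate(q^m)$, $m\in W$, and the isogenies from $E$ to them are $z\mapsto z^m$. The decomposition group preserves $v(j(E))$, so $K\subset\Q_\ell$ and $q\in\Q_\ell$. The lines of $E[p]$ are $\mu_p$ and the $\langle t\rangle$ with $t^p=q$.

Suppose that the image lies in the normaliser of a Cartan subgroup which does not fix $\mu_p$. The stabiliser of $\mu_p$ in this normaliser has order at most $2$. Hence $[\Q_\ell(\zeta,t):\Q_\ell]\leq2$. This forces $\ell\equiv\pm1\pmod p$, and so $\ell\geq2p-1$. In particular, the last assertion holds.

Now suppose that $\Prho_{E,p}$ preserves a set $\mathcal{L}$ of one or two lines. The points $(E_m,\text{image of }L)$, for $m\in W$ and $L\in\mathcal{L}$, form a divisor on $X_0(p)$ defined over $\Q$.

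Let $\mathcal{F}$ be the set of newforms $f$ on $\Gamma_0(p)$ with $L(f,1)\neq0$. It is stable under Galois conjugation. Let $\mathbf{e}\in H_1(X_0(p),\Q)$ be the winding element, defined by integration from $0$ to $\infty$. Its order modulo $H_1(X_0(p),\Z)$ is the numerator of $(p-1)/12$; see \cite{maz}. Since $p>37$, this order does not divide $4$. In particular, $\mathcal{F}$ is not empty.

For $f\in\mathcal{F}$, put $F(t)=\sum a_nt^n/n$. We have $w_pf=-f$, so
\begin{equation*}
I_f(\Tate(q),\mu_p)=F(q),\qquad I_f(\Tate(t^p),\langle t\rangle)=-F(t).
\end{equation*}
Lemma \ref{log}(a) gives one of the following relations, in which $m$ runs over $W$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\mathcal{L}$ & relation & parameter\\
\hline\hline
$\{\mu_p\}$ & $\sum F(t^m)=0$ & $t=q\in\Q_\ell$\\
\hline
$\{\langle t\rangle\}$ & $\sum F(t^m)=0$ & $t\in\Q_\ell$\\
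\hline
$\{\mu_p,\langle t\rangle\}$ & $\sum(F(t^m)-F(t^{mp}))=0$ & $t\in\Q_\ell$\\
\hline
$\{\langle t\rangle,\langle\zeta^it\rangle\}$, $p\nmid i$ & $\sum(F(t^m)+F(\zeta^{im}t^m))=0$ & $v(t)\geq\frac12$, $\ell\geq2p-1$\\
\hline
\end{tabular}
\end{center}
Since $1+\zeta^i$ is a unit, Lemma \ref{log}(c) shows that the left-hand side has valuation $v(t)$ whenever $v(t)>1/(\ell-1)$. So we must be in one of the first three rows, with $\ell=2$ and $v(t)=1$.

In this case, the relation reads
\begin{equation*}
t+a_2t^2/2+a_4t^4/4+c\equiv0\pmod8,
\end{equation*}
where $c\equiv0\pmod4$ is a signed sum of powers of $t$ which does not depend on $f$. Reducing modulo $4$ gives $a_2\equiv1\pmod2$. Subtracting the relations for $f,f'\in\mathcal{F}$, and using $a_4=a_2^2-2$, gives
\begin{equation*}
(a_2-a_2')\bigl(t^2/2+(a_2+a_2')t^4/4\bigr)\equiv0\pmod8.
\end{equation*}
The second factor has valuation $1$, so $a_2\equiv a_2'\pmod4$.

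As $\mathcal{F}$ is Galois-stable, $(a_2-a_2')/4$ is a totally real algebraic integer. Its conjugates have absolute value less than $\sqrt2$, because $|a_2|\leq2\sqrt2$ and $a_2$ is odd. By Kronecker's theorem, it equals $0$ or $\pm1$. Two conjugate algebraic numbers with rational difference are equal, so $a_2\in\Z$. Thus $a_2=\pm1$, and the sign is the same for all $f\in\mathcal{F}$. It follows that $T_2\mathbf{e}=\pm\mathbf{e}$. But $(T_2-3)\mathbf{e}$ is integral, because $T_2$ acts as $3$ on the cusps. So $4\mathbf{e}$ is integral, which is a contradiction.
\end{proof}

For the non-split case we need more notation. Let $G=\PGL_2(\F_p)$, let $T$ be its diagonal torus, and let $U$ be the subgroup generated by $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For a prime $r\neq p$, let $X$ be the compactified modular curve over $\Q$ which classifies triples $(E',C',\alpha)$. Here $C'$ is a subgroup of order $r$, and $\alpha=(\alpha_1,\alpha_2)$ is a basis of $E'[p]$ up to scalars. Then
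\begin{equation*}
X(\C)=\Gamma_0(r)\backslash(\uC^*\times G)
\end{equation*}
has two components. The group $G$ acts on $X$ on the right, over $\Q$, and hence on differentials on the left. This action commutes with $w_r$ and with the Hecke operators of index prime to $rp$. The cyclic isogeny $E'/\langle\alpha_2\rangle\rightarrow E'\rightarrow E'/(\langle\alpha_1\rangle+C')$ defines a map
\begin{equation*}
\beta:X\rightarrow X/T\cong X_0(rp^2),
\end{equation*}
which is $\tau\mapsto\tau/p$ on $\uC^*\times\{1\}$.

Let $\Pi$ be the set of irreducible representations of $G$ of dimension greater than $1$, other than the Steinberg representation $\St$. (The quadratic twist of $\St$ belongs to $\Pi$.) By the character table of $G$, each $\pi\in\Pi$ is self-dual and satisfies $\dim\pi^T=1$ and $\pi^{TU}=0$. Moreover, each non-trivial character of $U$ occurs exactly once in $\pi$.

The next result refines \cite[Proposition 7.1]{dar}. Its proof passes from level $p$ to higher weight by reduction modulo $p$, in the spirit of Ash and Stevens \cite{as}.

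\begin{prop}\label{types}
Let $r\in\{2,3,5,7,13\}$, $p>37$ and $\pi\in\Pi$. There is a newform $f$ of weight $2$, trivial character and level $p^2$ or $rp^2$, such that $L(f,1)\neq0$ and $\beta^*\omega_f$ generates a copy of $\pi$.
\end{prop}
\begin{proof}
Let $S_\pi\subseteq S_2(\Gamma_0(rp^2))$ be the space of forms whose pull-back to $X$ is $\pi$-isotypic. We first show that it is enough to find an element of $S_\pi$ with non-zero integral from $0$ to $\infty$.

We may take such an element to be an eigenform away from $rp$. The associated newform $f$ then has $L(f,1)\neq0$. Forms which are old at $p$ generate only trivial and Steinberg representations, so $f$ has level $p^2$ or $rp^2$. The eigenspace of $f$ is spanned by $f$ and $w_rf$. The projector onto $S_\pi$ commutes with $w_r$ and preserves the forms of level $p^2$, so it acts on this eigenspace as a scalar. Hence $f\in S_\pi$. Since $\dim\pi^T=1$, the form $\beta^*\omega_f$ generates a single copy of $\pi$.

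Suppose, then, that the integral from $0$ to $\infty$ vanishes on $S_\pi$. Choose a non-zero function $\varphi:G\rightarrow\R$ which is $\pi$-isotypic and left $T$-invariant. Consider the chain
\begin{equation*}
z=\sum_{g\in G}\varphi(g)\,\bigl(\{0,\infty\}\times\{g\}\bigr)
\end{equation*}
on $X(\C)$. As $\pi^{TU}=0$, the sum of $\varphi$ over each coset $Ug$ is zero, and likewise for the lower unipotent subgroup. So $z$ is a cycle. For a holomorphic differential $\eta$ on $X$, the integral $\int_z\eta$ is the integral from $0$ to $\infty$ of $\sum\varphi(g)g\eta$, which comes from $S_\pi$. It therefore vanishes. As $z$ is real, it is homologous to zero.

The arcs $\{0,\infty\}\times\{g\}$ form a graph embedded in $X(\C)$. So $z$ is the boundary of a linear combination of the components of the complement of this graph. Let $\psi(g)$ be the coefficient of the component to the right of the arc indexed by $g$. Near $\infty$, the region between $\{0,\infty\}$ and $\{1,\infty\}$ shows that the coefficient to the left of this arc is $\psi(ug)$. Near $0$, the region between $\{0,\infty\}$ and $\{0,1/r\}$ shows that it is also $\psi(u'g)$, where $u'=\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)$. After changing the sign of $\psi$ if necessary,
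\begin{equation*}
\varphi(g)=\psi(g)-\psi(ug)=\psi(g)-\psi(u'g).
\end{equation*}
Project to a suitable copy of $\pi$ in the left regular representation. We obtain vectors $\varphi,\psi\in\pi$ with
\begin{equation}\label{rel}
0\neq\varphi\in\pi^T,\qquad\varphi=(1-u^{-1})\psi=(1-u'^{-1})\psi.
\end{equation}
These conditions can then be satisfied over $\bar{\Q}$, and hence in every Galois conjugate of $\pi$.

Embed $\bar{\Q}$ in $\bar{\Q}_p$, and take a simple quotient $V$ of the reduction of the lattice generated by the translates of $\psi$. As a representation of $\SL_2(\F_p)$, $V$ is the space of forms of some even degree $2m\leq p-1$ in two variables $x,y$ over $\bar{\F}_p$. We claim that $m\leq2$.

Let $P\neq0$ and $Q$ be the images of $\psi$ and $\varphi$ in $V$. By \eqref{rel}, there are $a=\pm1$ and $b=\pm r$ such that
\begin{equation*}
Q(x,y)=P(x,y)-P(x+ay,y)=P(x,y)-P(x,y+bx).
\end{equation*}
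If $Q=0$, then $P$ is fixed by $\SL_2(\F_p)$, and $m=0$. Suppose that $Q\neq0$. The two equations show that $Q$ involves neither $x^{2m}$ nor $y^{2m}$. As $Q$ is fixed by the torus, it is a multiple of $x^my^m$.

The first equation now shows that $P(x,1)$ is, up to an additive constant, a non-zero multiple of $B_{m+1}(x/a)$. Here $B_{m+1}$ is the Bernoulli polynomial, which is $p$-integral because $m+1<p-1$. In the same way, the second equation shows that $P$ has degree $m+1$ in $y$.

If $m\geq4$, the coefficient of $x^{m-3}$ in $B_{m+1}(x)$ is $-\frac1{30}\binom{m+1}4\neq0$. So $P$ involves $x^{m-3}y^{m+3}$, which is impossible. If $m=3$, then $P$ is proportional both to $x^2y^2(x-ay)^2$ and to $x^2y^2(y-bx)^2$. This gives $r\equiv\pm1\pmod p$, which is also impossible. The claim is proved.

Thus the reduction of every Galois conjugate of $\pi$ has a constituent of dimension at most $5$. We compare this with the known reductions \cite[\S1]{dia}.
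\begin{itemize}
\item The twist of $\St$ remains irreducible, of dimension $p$.
\item A principal series representation has a parameter $k\in\Z/n\Z$, where $n=p-1$. It is the exponent of the ratio of the two inducing characters. The constituents have dimensions $k+1$ and $n-k+1$.
\item A cuspidal representation has a parameter $k\in\Z/n\Z$, where $n=p+1$. It is the exponent of the defining character on the elements of norm $1$ in $\F_{p^2}^\times$. The constituents have dimensions $k-1$ and $n-k-1$.
\end{itemize}
In the last two cases, we take $0<k<n$, and Galois conjugation multiplies $k$ by an arbitrary unit modulo $n$. Every integer $o\geq2$ is prime to some integer in $[o/6,o/2]$: take $1$ if $o\leq6$, and one of $(o-1)/2$, $o/2-1$, $o/2-2$ otherwise. Applying this to the order of $k$, we find a conjugate with $n/6\leq k\leq n/2$. Since $n\geq40$, both its constituents have dimension at least $6$. This contradiction proves the proposition.
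\end{proof}

For $v(t)>0$, consider the point $x(t)=(\Tate(t^p),\mu_r,(\zeta,t))$ of $X$. It satisfies
\begin{equation*}
\beta(x(t))=(\Tate(t),\mu_{rp^2}),\qquad x(t)u=x(\zeta t).
\end{equation*}
For a holomorphic differential $\eta$ on $X$, write $x^*\eta=\sum b_n(\eta)t^n\,dt/t$. We say that $\eta$ is \emph{integral} if all the $b_n(\eta)$ are integral in $\bar{\Q}_\ell$. Given the normaliser $\Nns\subset G$ of a non-split Cartan subgroup, put
\begin{equation*}
e_{\mathrm{ns}}=\frac1{2(p+1)}\sum_{h\in\Nns}h,\qquad e_\zeta=\frac1p\sum_{i=0}^{p-1}\zeta^{-i}u^i.
\end{equation*}

\begin{lem}\label{unit}
Let $r\in\{2,3,5,7,13\}$, $p>37$ and $\ell\geq2p-1$. For every choice of $\Nns$, there is a newform $f$ as in Proposition \ref{types} such that $\eta=e_{\mathrm{ns}}e_\zeta\beta^*\omega_f$ has the following properties: $b_1(\eta)$ is a unit, and $g\eta$ and $gw_r^*\eta$ are integral for all $g\in G$.
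\end{lem}
\begin{proof}
Both idempotents have $\ell$-integral coefficients. Since $\Nns\cap U=1$, the trace of their product on the regular representation is
\begin{equation*}
\sum_\pi\dim\pi\cdot\tr(e_{\mathrm{ns}}e_\zeta\mid\pi)=\frac{|G|}{2p(p+1)}=\frac{p-1}2.
\end{equation*}
This is a unit, so $\tr(e_{\mathrm{ns}}e_\zeta\mid\pi)$ is a unit for some irreducible $\pi$. Now $e_\zeta$ kills the representations of dimension $1$. Also, $e_{\mathrm{ns}}$ kills $\St$, because $\Nns$ is transitive on $\proj^1(\F_p)$. So $\pi\in\Pi$, and we take $f$ from Proposition \ref{types}.

We have $b_1\circ e_\zeta=b_1$, and $e_\zeta$ has rank $1$ on $\pi$. Therefore
\begin{equation*}
b_1(\eta)=b_1(e_\zeta e_{\mathrm{ns}}e_\zeta\beta^*\omega_f)=\tr(e_{\mathrm{ns}}e_\zeta\mid\pi)\,a_1(f)
\end{equation*}
is a unit.

The forms $\beta^*\omega_f$ and $w_r^*\beta^*\omega_f$ are integral, since $w_rf$ is $\pm f$ or $rf(r\tau)$. They are $T$-invariant, and $G=\PSL_2(\F_p)T$. The group $\PSL_2(\F_p)$ preserves each component of $X$, and these components have good reduction at $\ell\nmid rp$. By the $q$-expansion principle, all the translates of the two forms are integral.
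\end{proof}

\begin{rem}
Formal immersions are usually obtained from the identity $a_1(T_nf)=a_n(f)$. On a non-split Cartan curve, $T_n$ moves a cusp to one of its Galois conjugates, so this identity compares different primes above $\ell$. We need a unit at a prescribed prime. This is why we use all the representations in $\Pi$, and it makes the proof independent of \cite[Theorem 8.1]{dar}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{int}]
By Proposition \ref{split}, the image of $\Prho_{E,p}$ lies in the normaliser of a non-split Cartan subgroup, and $\ell\geq2p-1$. We may assume that (I) or (II) of Lemma \ref{shape} holds.

Write $E_k=\Tate(q_k)$, and let $b$ be the number of points of $C$ represented by roots of unity. Then
\begin{equation}\label{val}
v(q_k)=v(q_b)/\dist(k,b).
\end{equation}
As in the proof of Proposition \ref{split}, the $p$-th roots of $q_k$ lie in an extension of degree at most $2$ of the completion of $K$. The ramification index of $K$ at $\ell$ is at most $2$. So these roots have valuation at least $1/4>1/(\ell-1)$.

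We now choose a prime $r$ and a finite Galois-stable set $\mathcal{S}$ of points of $X_0(r)$, which we regard as $r$-isogenies between the curves $E_k$. Each of them is, up to duality, of the form $\Tate(q)\rightarrow\Tate(q^r)$, and we call $v(q)$ its \emph{depth}.

In case (I), an Atkin--Lehner involution allows us to assume that $C=\mu_M$. Choose a prime $r\mid M$ with $r\notin W$, and let $\mathcal{S}$ be the Galois orbit of $E_1\rightarrow E_r$. The conjugate indexed by $m\in W$ has depth $v(q_1)\,m/\gcd(m,r)$. Since $r\notin W$, the least depth is attained exactly once.

In case (II), let $\mathcal{S}$ consist of the isogenies $E_k\rightarrow E_{rk}$ and $E_{r^ek}\rightarrow E_{r^{e-1}k}$, for $k\mid N$. By \eqref{val}, the least depth is attained exactly once, unless $e=2$ and $r$ exactly divides $b$. In that case it is attained twice, by isogenies
\begin{equation}\label{double}
\Tate(q)\rightarrow\Tate(q^r)\leftarrow\Tate(\xi^pq),
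\end{equation}
where $\xi$ is a primitive $r$-th root of unity and $r$ is odd.

Replacing $\mathcal{S}$ by $w_r\mathcal{S}$ if necessary, we may assume in all cases that the points of least depth have kernel $\mu_r$. Lift one of them to a point $x(t)$ of $X$. In the basis $(\zeta,t)$, the image of $\Prho_{E,p}$ lies in some $\Nns\subset G$. Transport this basis to all the curves $E_k$ by isogenies of degree prime to $p$. This lifts $\mathcal{S}$ to a set $\tilde{\mathcal{S}}\subset X(\bar{\Q})$ for which the divisor
\begin{equation*}
\sum_{x\in\tilde{\mathcal{S}}}\sum_{h\in\Nns}(xh)
\end{equation*}
is defined over $\Q$. In the situation \eqref{double}, the two points of least depth lift to $x(t)$ and $x(\xi t)$, since both bases map to $(\zeta^r,t^r)$ on $\Tate(q^r)$.

Suppose first that $r\in\{2,3,5,7,13\}$. Take $f$ and $\eta$ from Lemma \ref{unit}, write $e_{\mathrm{ns}}e_\zeta=\sum c_gg$, and put $I(x)=\sum c_gI_f(\beta(xg))$. Applying Lemma \ref{log}(a) to the images under $\beta$ of the $U$-translates of the divisor above, we get
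\begin{equation}\label{sum}
\sum_{x\in\tilde{\mathcal{S}}}I(x)=0.
\end{equation}
Each $x\in\tilde{\mathcal{S}}$ has the form $x(t')g$ or $w_r(x(t')g)$, where $p\,v(t')$ is its depth. By Lemmas \ref{log} and \ref{unit}, $v(I(x))\geq v(t')$. So the points which are not of least depth contribute terms of valuation greater than $v(t)$. The points of least depth contribute
\begin{equation*}
\sum_nb_n(\eta)\frac{t^n}n\qquad\text{or}\qquad\sum_n(1+\xi^n)b_n(\eta)\frac{t^n}n.
\end{equation*}
Both $b_1(\eta)$ and $1+\xi$ are units, so this contribution has valuation exactly $v(t)$. This contradicts \eqref{sum}.

For every other prime $r$, the numerator of $(r-1)/12$ exceeds $1$. So there is a newform $f$ on $\Gamma_0(r)$ with $L(f,1)\neq0$, and we can work on $X_0(r)$ itself. Lemma \ref{log}(a) gives $\sum_{x\in\mathcal{S}}I_f(x)=0$. Each term equals $\pm\sum a_nq^n/n$, where $v(q)$ is the depth of $x$. The points of least depth contribute a series with leading coefficient $1$ or $1+\xi^p$, and the same comparison of valuations gives a contradiction.

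Hence $j(E)$ is an algebraic integer.
\end{proof}

\end{document}
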